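\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem*{theoremu}{Theorem}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Cp}{{\mathbb{C}_p}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Alb}{\mathrm{Alb}}

\title{Subadditivity of Kodaira dimension for $p$-adic analytic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

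\begin{document}

\begin{abstract}
We determine over which projective varieties of maximal Albanese dimension Iitaka's conjecture holds in $p$-adic analytic geometry. The total space may be any smooth and proper analytic space. The answer is arithmetic: the conjecture holds for all fibrations exactly when the abelian factor of the base has potentially good reduction. We also prove it over every base of general type.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Kiehl's finiteness theorem \cite{Kie67} and the Serre duality of van der Put and Beyer \cite{vdP92,Bey97} make the coherent cohomology of a proper non-Archimedean space look formally like that of a projective variety. The relative theory is now also in place: Abe and Lazda \cite{AL} constructed proper pushforwards and trace maps for adic spaces, and Grothendieck duality is available, see for instance \cite{Soo26}. None of this says whether the pushforwards $f_*\omega_X^m$ have sections. That is a matter of positivity, and the classical test of positivity is Iitaka's conjecture
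\[ \kappa(X)\geq\kappa(F)+\kappa(Y) \tag{$*$} \]
on the Kodaira dimensions in a fibration $f\colon X\to Y$ with very general fibre $F$.

For complex projective varieties, $(*)$ was proved by Kawamata over curves \cite{Kaw82}, by Viehweg over bases of general type \cite{Vie83}, by Cao and P\u{a}un over abelian varieties \cite{CP17}, and by Hacon, Popa and Schnell over bases of maximal Albanese dimension \cite{HPS18}. A proof for all manifolds in Fujiki's class $\mathcal{C}$ has recently appeared in \cite{Ope26}. The inequality fails for non-K\"ahler manifolds \cite{Mag17}, and it also fails in positive characteristic \cite{CEKZ21}.

Smooth and proper $p$-adic spaces include Hopf surfaces, and can violate Hodge symmetry even when they have good projective reduction \cite{Pet21}. Their cohomology need not carry a polarisation, and the $L^2$ methods of \cite{CP17,HPS18} do not apply to them. The aim of this article is to decide when $(*)$ holds nonetheless.

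Recall from \cite[Theorem 13]{Kaw81} that a smooth projective variety $Y$ of maximal Albanese dimension has a finite \'etale cover birational to $B\times W$, where $B$ is an abelian variety and $W$ is of general type, of dimension $\kappa(Y)$. We call $B$ the \emph{abelian factor} of $Y$.

\begin{theoremu}[\ref{theo: general type}, \ref{cor: positive}, \ref{theo: negative}]
Let $Y$ be a smooth, projective, geometrically connected variety over a finite extension $K$ of $\Q_p$. Consider fibrations $f\colon X\to Y$, defined over finite extensions of $K$, in which $X$ is an arbitrary smooth and proper analytic space.
\begin{enumerate}
\item If $Y$ is of general type, then $(*)$ holds for every $f$.
\item If $Y$ has maximal Albanese dimension, and its abelian factor has potentially good reduction, then $(*)$ holds for every $f$.
\item If $Y$ has maximal Albanese dimension, and its abelian factor does not have potentially good reduction, then there is a smooth $f$ of relative dimension two with $\omega_F\cong\cO_F$ and $\kappa(X)=-\infty$.
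\end{enumerate}
\end{theoremu}

Thus the curves over which Iitaka's conjecture fails are precisely those of genus one with non-integral $j$-invariant. Another consequence is that $(*)$ holds over any base of maximal Albanese dimension as soon as $X$ has a smooth formal model (Corollary \ref{cor: good}). We prove nothing about other bases, such as K3 surfaces, or about bases which are not algebraic.

Part (1) needs no new idea. Once the Hodge to de Rham spectral sequence is known to degenerate \cite{Sch13a,DLLZ23}, the arguments of Esnault--Viehweg \cite{EV92}, Koll\'ar \cite{Kol86}, Popa--Schnell \cite{PS14} and Viehweg \cite{Vie83} only need an ample bundle on the base. We give them in full in order to verify this.

For part (2) we use generic vanishing to reduce to the case where the sheaves $f_*\omega_X^m$ are homogeneous bundles on an abelian variety, in the manner of \cite{CH11,CP11,HPS18}. It remains to show that their constituents are torsion, and that their ranks are bounded. Over $\mathbb{C}$, the first statement comes from Simpson's theorem on jump loci \cite{Sim93}, and the second from singular Hermitian metrics. The main work here is to replace these two steps. We show that the $p$-adic character attached to a constituent occurs in the monodromy of the \'etale cohomology of the fibres. It is therefore Galois invariant, and good reduction forces it to have finite order. The ranks are then bounded using the injectivity theorem, somewhat as in Kawamata's Hodge-theoretic treatment of abundance in numerical dimension one \cite{Kaw92}. The examples in part (3) are suspensions of an automorphism, as in \cite{Mag17}. Their fibre is a non-algebraic Serre--Tate lift, a device also used in \cite{Pet21}.

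The article is organised as follows. In \S\ref{sec: iitaka} we collect the properties of Iitaka dimension that we need. In \S\ref{sec: vanishing} we prove the injectivity and vanishing theorems, and in \S\ref{sec: general type} we apply them to bases of general type. The criterion for torsion is proved in \S\ref{sec: torsion}, and used in \S\ref{sec: abelian} to treat morphisms to abelian varieties. The counter-examples are constructed in \S\ref{sec: counter}.

\subsection*{Notation and conventions}

All objects are defined over a finite extension $K$ of $\Q_p$, which we enlarge without comment. A \emph{manifold} is a smooth and proper adic space over $K$, geometrically connected unless we say otherwise. A \emph{fibration} is a surjective morphism of manifolds with geometrically connected fibres, and a \emph{modification} is a bimeromorphic morphism of manifolds. We identify projective varieties, and coherent sheaves on them, with their analytifications.

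Points are always classical points. A point of a variety is \emph{very general} if it avoids a given countable union of proper closed subvarieties. By Baire's theorem, every non-empty analytic open subset contains such points. We write $L^m$ for $L^{\otimes m}$, and $A^\vee$ for the dual of an abelian variety $A$. Given $f\colon X\to A$ and $\alpha\in A^\vee$, we often write $\alpha$ for $f^*\alpha$.

\section{Iitaka dimension}\label{sec: iitaka}

\subsection{Standard tools}

We freely use Kiehl's theorem, Stein factorisation, Serre duality, and Hartogs' theorem in codimension two. We also use resolution of singularities and principalisation of ideals \cite{Tem12,Tem18}, which in particular allow us to resolve meromorphic maps to projective varieties.

A morphism from a manifold to a variety is smooth over a dense Zariski open subset \cite[Theorem 1.1]{BH22}. Applied to the universal divisor, this gives Bertini's theorem for base point free linear systems. For a line bundle $L$, we may shrink this open subset until it is smooth and all $\mathbf{R}^jf_*L$ are locally free on it. The formation of $f_*L$ then commutes with passage to fibres. In particular, all very general fibres of $f$ have the same plurigenera.

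\subsection{The Iitaka fibration}

Let $L$ be a line bundle on a manifold $X$. Its Iitaka dimension $\kappa(L)$ is the largest dimension of the image of the meromorphic map defined by $\rH^0(X,L^m)$ for $m\geq1$, or $-\infty$ if all these groups vanish. We set $\kappa(X)=\kappa(\omega_X)$; this is invariant under modifications.

\begin{lemma}\label{lemma: iitaka}
Suppose that $k=\kappa(L)\geq0$. After a modification of $X$, there exist a fibration $g\colon X\to Z$ with $Z$ projective of dimension $k$, a very ample bundle $H$ on $Z$, and an inclusion $g^*H\subset L^a$ for some $a\geq1$. For any such $g$, the following hold.
\begin{enumerate}
\item If $M$ is a line bundle and $g_*M$ has rank at least two, then $\kappa(M\otimes L^b)>k$ for some $b\geq1$.
\item The restriction of $L$ to a very general fibre of $g$ has Iitaka dimension zero.
\item We have $h^0(L^m)=O(m^k)$, and $h^0(L^{am})\geq cm^k$ for some $c>0$.
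\end{enumerate}
\end{lemma}

\begin{proof}
Resolve a map with $k$-dimensional image defined by a power of $L$, take its Stein factorisation, and resolve again. A power of $L$ then contains the pullback of a big line bundle on $Z$, and Kodaira's lemma provides $H$.

For (1), choose two sections of some $g_*M\otimes H^j$ which are independent at the generic point. Their ratio is non-constant on the general fibre of $g$. Hence $M\otimes g^*H^{j+1}\subset M\otimes L^{a(j+1)}$ defines a map with image of dimension greater than $k$.

It follows that every $g_*L^m$ has rank at most one, which gives (2). Fix a non-zero section $s$ of $L^a$. Every section of $L^{am}$ has the form $s^mg^*\varphi$, where $\varphi$ is a rational function on $Z$ whose poles are bounded by $m$ times a fixed divisor. Since $h^0(L^m)\leq h^0(L^{am})$, this gives the upper bound in (3). The lower bound comes from $h^0(H^m)$.
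\end{proof}

\begin{lemma}\label{lemma: easy}
Let $L$ be a line bundle on a manifold $X$.
\begin{enumerate}
\item If $\pi\colon X'\to X$ is a generically finite surjection of manifolds, then $\kappa(\pi^*L)=\kappa(L)$.
\item If $h\colon X\to W$ is a surjection onto a projective variety, and the ranks of the sheaves $h_*L^m$ are bounded, then $\kappa(L)\leq\dim W$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\pi$ is finite and flat outside codimension two on $X$. A section of $\pi^*L^m$ thus has a characteristic polynomial, whose coefficients are sections of powers of $L$. The section ring of $\pi^*L$ is therefore integral over that of $L$, which proves (1).

In (2), every $L^m$ has at most a one-dimensional space of sections on each component of a very general fibre. The map $\phi$ defined by $L^m$ is thus locally constant on such a fibre. Consider the open subset of $X$ on which $h$ is smooth, and $\phi$ is defined and has rank equal to the dimension of its image. This subset meets a very general fibre, so that rank is at most $\dim W$.
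\end{proof}

\section{Vanishing theorems for pushforwards}\label{sec: vanishing}

\subsection{Injectivity}

Let $D$ be a reduced divisor with simple normal crossings on a manifold $X$ of dimension $n$. By the de Rham and Hodge--Tate comparison theorems \cite[Theorem 1.7]{DLLZ23}, applied to the constant sheaf, the Hodge to de Rham spectral sequence of $\Omega^\bullet_X(\log D)$ degenerates. In particular,
\begin{equation}\label{eqn: degeneration}
\rH^q(X,\omega_X(D))\longrightarrow \rH^{n+q}(X,\Omega_X^\bullet(\log D))\quad\text{is injective.}
\end{equation}

\begin{lemma}\label{lemma: trace}
Let $\pi\colon X'\to X$ be a generically finite surjection of manifolds, and $L$ a line bundle on $X$. Then $\pi^*\colon\rH^q(X,\omega_X\otimes L)\to\rH^q(X',\omega_{X'}\otimes\pi^*L)$ is injective.
\end{lemma}

\begin{proof}
By Serre duality, it is enough to show that $\pi^*$ is non-zero on the line $\rH^n(X,\omega_X)$. Choose a point $x$ near which $\pi$ is finite \'etale, and enlarge $K$ so that $x$ and its preimages are rational. The class of $x$ pulls back to the sum of the classes of its preimages. The trace map is compatible with open immersions and with residues along smooth divisors \cite[Introduction]{AL}, so the class of a rational point has trace one. The pullback therefore has trace $\deg\pi\neq0$.
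\end{proof}

\begin{theorem}\label{theo: injectivity}
Let $\Delta=\sum\delta_iD_i$ be a $\Q$-divisor with support $D$, where $0<\delta_i\leq1$. Let $L$ be a line bundle with $L^N\cong\cO_X(N\Delta)$ for some $N\geq1$. Then
\[ \rH^q(X,\omega_X\otimes L)\longrightarrow\rH^q(X,\omega_X\otimes L(E)) \]
is injective for every $q$ and every effective divisor $E$ supported on $D$.
\end{theorem}

\begin{proof}
Set $V=L(-D)$, so that $V^N\cong\cO_X(-N(D-\Delta))\subset\cO_X$. There is a unique integrable logarithmic connection on $V$ making this inclusion horizontal. Its residue along $D_i$ is $1-\delta_i\in[0,1)$. Let $\sK(E)$ be the complex $\Omega^\bullet_X(\log D)\otimes V(E)$, whose top term is $\omega_X\otimes L(E)$.

Let $x_i$ be a local co-ordinate defining $D_i$. On $\sK(E+D_i)/\sK(E)$, contraction with $x_i\partial/\partial x_i$ is a homotopy between zero and multiplication by the residue of $V(E+D_i)$ along $D_i$. This residue is negative, so the quotient is acyclic. Hence $\sK(0)\to\sK(E)$ is a quasi-isomorphism, and it suffices to prove that
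\[ \iota\colon\rH^q(X,\omega_X\otimes L)\longrightarrow\rH^{n+q}(X,\sK(0)) \]
is injective.

Take a component of the cyclic cover defined by $L^N\cong\cO_X(N\Delta)$, and choose a resolution $\pi\colon X'\to X$ on which $D'=\pi^{-1}(D)_{\rm red}$ has simple normal crossings. Then $\pi^*\Delta$ is an integral divisor with support $D'$, and $\pi^*L\cong\cO_{X'}(\pi^*\Delta)$. The resulting inclusion $\pi^*V\subset\cO_{X'}$ is horizontal, so $\sK(0)$ maps to $\pi_*\Omega^\bullet_{X'}(\log D')$. By \eqref{eqn: degeneration} on $X'$, a class in $\ker\iota$ vanishes in $\rH^q(X',\omega_{X'}(D'))$. Since $D'\leq\pi^*\Delta$, it also vanishes in $\rH^q(X',\omega_{X'}\otimes\pi^*L)$. It is therefore zero by Lemma \ref{lemma: trace}.
\end{proof}

\subsection{Vanishing and generation}

In this subsection $f\colon X\to Y$ is any morphism from a possibly disconnected manifold to a projective variety of dimension $d$. Let $L$ be a line bundle on $X$, and write $\sF^j=\mathbf{R}^jf_*(\omega_X\otimes L)$. If $H$ is a general member of a very ample linear system on $Y$, then $X_H=f^{-1}(H)$ is smooth, and $H$ contains no associated point of any $\sF^j$. Adjunction therefore gives exact sequences
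\begin{equation}\label{eqn: cut}
0\longrightarrow\sF^j\longrightarrow\sF^j(H)\longrightarrow\mathbf{R}^jf_*(\omega_{X_H}\otimes L)\longrightarrow0.
\end{equation}

\begin{theorem}\label{theo: kollar}
Suppose that $L^N\cong\cO_X(N\Delta)\otimes f^*P$, where $P$ is ample, and $\Delta$ has simple normal crossings support and coefficients in $[0,1]$. Then $\rH^i(Y,\sF^j)=0$ for all $i>0$ and all $j$.
\end{theorem}

\begin{proof}
Replacing $N$ by a multiple, we may assume that $P$ is very ample and that no $\sF^j\otimes P$ has higher cohomology. Take a general $H\in|P|$, so that $\Delta+X_H$ has simple normal crossings support. By induction on $\dim X$, the last term of \eqref{eqn: cut} has no higher cohomology. Thus $\rH^i(Y,\sF^j)=0$ for $i\geq2$.

The Leray spectral sequence now embeds $\rH^1(Y,\sF^j)$ in $\rH^{j+1}(X,\omega_X\otimes L)$. By Theorem \ref{theo: injectivity}, applied to $\Delta+X_H/N$, this group embeds in $\rH^{j+1}(X,\omega_X\otimes L(X_H))$. The composite factors through $\rH^1(Y,\sF^j(H))=0$.
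\end{proof}

\begin{corollary}\label{cor: generation}
Let $H$ be a very ample bundle on $Y$, and $m\geq1$. For $b\geq m(d+1)$, the sheaf $f_*\omega_X^m\otimes H^b$ is globally generated and has no higher cohomology.
\end{corollary}

\begin{proof}
We may assume that $X$ is connected and that $f_*\omega_X^m\neq0$. After a modification, the image of $f^*f_*\omega_X^m\to\omega_X^m$ is $\omega_X^m(-E)$, where $E$ has simple normal crossings support. Let $a\geq0$ be minimal such that $f_*\omega_X^m\otimes H^a$ is globally generated. By Bertini, $\omega_X^m\otimes f^*H^a\cong\cO_X(D+E)$ with $D$ smooth and transverse to $E$. Set $t=(m-1)/m$. For any integer $b>ta$, the line bundle
\[ L=\omega_X^{m-1}(-\lfloor tE\rfloor)\otimes f^*H^b \]
satisfies the hypothesis of Theorem \ref{theo: kollar}, with $\Delta=tD+tE-\lfloor tE\rfloor$. Since $\lfloor tE\rfloor\leq E$, we have $f_*(\omega_X\otimes L)=f_*\omega_X^m\otimes H^b$. This sheaf thus has no higher cohomology for $b>ta$. Castelnuovo--Mumford regularity and the minimality of $a$ give $a\leq ta+1+d$. Hence $a\leq m(d+1)$, and both claims follow.
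\end{proof}

\section{Bases of general type}\label{sec: general type}

In this section $f\colon X\to Y$ is a fibration with very general fibre $F$, the base $Y$ is projective of dimension $d$, and $H$ is a very ample bundle on $Y$.

\subsection{Weak positivity}

Fix $m\geq1$, and set $\sE=f_*\omega_{X/Y}^m$. There is an open subset $Y^\circ\subset Y$, with complement of codimension at least two, over which $\sE$ is locally free and $f$ is equidimensional, hence flat.

\begin{proposition}\label{prop: weak}
For every $s\geq1$, the sheaf $\sE^{\otimes s}\otimes\omega_Y^m\otimes H^{m(d+1)}$ is generically generated by its sections over $Y^\circ$.
\end{proposition}

\begin{proof}
Let $V$ be the $s$-fold fibre product of $f^{-1}(Y^\circ)$ over $Y^\circ$. It is a local complete intersection, flat over $Y^\circ$, and its general fibre is smooth and geometrically connected. It is therefore reduced and irreducible. By flat base change and the projection formula, the pushforward of $\omega_V^m$ to $Y^\circ$ is $\sE^{\otimes s}\otimes\omega_Y^m$.

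Let $X_s$ be a resolution of the closure of $V$ in the full fibre product, and let $\mu$ be the induced modification of $V$. In codimension one on $V$, the map $\mu$ is the normalisation. There we have $\mu_*\omega_{X_s}^m=\mathfrak{c}^m\omega_V^m$, where $\mathfrak{c}$ is the conductor. Since $V$ is Cohen--Macaulay, we obtain an inclusion $\mu_*\omega_{X_s}^m\subset\omega_V^m$, which is an equality wherever $V$ is smooth. It remains to push this inclusion forward to $Y^\circ$, and to apply Corollary \ref{cor: generation} to $X_s\to Y$.
\end{proof}

\subsection{Subadditivity}

\begin{theorem}\label{theo: general type}
If $Y$ is of general type, then $\kappa(X)\geq\kappa(F)+d$.
\end{theorem}

\begin{proof}
Let $E\subset X$ be a prime divisor whose image has codimension at least two. Blow up $f(E)$ and resolve. Near a general point of $E$, the map $f$ lifts to the new base, and the order of vanishing along $E$ of the non-zero map $f^*\omega_Y\to\Omega_X^d$ strictly decreases. After finitely many such steps, $E$ therefore dominates a divisor. There are only finitely many $E$ to consider. Modifying $Y$ and then $X$, we may thus assume that there is a modification $X\to X_0$ contracting every divisor whose image in $Y$ has codimension at least two. By Hartogs' theorem on $X_0$, pluricanonical forms on $f^{-1}(Y^\circ)$ then extend to $X$.

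We may suppose that $\kappa(F)\geq0$, and choose $m$ with $\sE\neq0$. The multiplication map $\sE^{\otimes s}\to f_*\omega_{X/Y}^{ms}$ is generically non-zero. By Proposition \ref{prop: weak}, the bundle
\[ \omega_X^{ms}\otimes f^*\bigl(\omega_Y^{-m(s-1)}\otimes H^{m(d+1)}\bigr) \]
has a non-zero section on $f^{-1}(Y^\circ)$. Since $\omega_Y$ is big, for suitable $s$ we obtain an inclusion $f^*H\subset\omega_X^{ms}$ on $f^{-1}(Y^\circ)$.

By Corollary \ref{cor: generation}, the sheaf $f_*\omega_X^j\otimes H^{j(d+1)}$ contains a free subsheaf of rank $h^0(F,\omega_F^j)$. Hence
\[ h^0\bigl(X,\omega_X^{j+jms(d+2)}\bigr)\geq h^0\bigl(X,\omega_X^j\otimes f^*H^{j(d+2)}\bigr)\geq h^0(F,\omega_F^j)\,h^0(Y,H^j), \]
and we conclude by Lemma \ref{lemma: iitaka}(3).
\end{proof}

\section{A criterion for torsion}\label{sec: torsion}

In this section $A$ is an abelian variety with good reduction, and $\alpha\in A^\vee(K)$.

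\subsection{The character of a line bundle}

The following construction goes back to Tate \cite{Tat67}, see also \cite{DW05}. Extend $\alpha$ to a rigidified line bundle on the abelian scheme $\mathcal{A}$ over $\cO_K$. This determines an invertible $\cO^+$-submodule $\alpha^+\subset\alpha$ on the \'etale site of $A_\Cp$.

Let $N_k$ be the order of $\alpha$ in the finite group $\mathcal{A}^\vee(\cO_K/p^k)$. Then $[N_k]^*\alpha\cong\alpha^{N_k}$ is trivial on $\mathcal{A}\otimes\cO_\Cp/p^k$. Its sections there form a free $\cO_\Cp/p^k$-module of rank one, on which $A[N_k](\Cp)$ acts by translation. This module defines a locally constant \'etale sheaf $\bL_k$ on $A_\Cp$, together with an isomorphism
\[ \bL_k\otimes_{\cO_\Cp}\cO^+\cong\alpha^+/p^k. \]
These are compatible as $k$ varies, so the $\bL_k$ are the reductions of a continuous character $\chi\colon\pi_1(A_\Cp)\to\cO_\Cp^\times$.

\begin{lemma}\label{lemma: character}
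Suppose that $\chi$ is invariant under the action on $\pi_1(A_\Cp)$ of an open subgroup of $\mathrm{Gal}(\overline{K}/K)$. Then $\alpha$ is torsion.
\end{lemma}

\begin{proof}
The prime to $p$ part of $\pi_1(A_\Cp)$ has finite image under any continuous character with values in $\cO_\Cp^\times$. The representation $V_pA$ is crystalline, and its Frobenius eigenvalues are Weil numbers of non-zero weight. Hence $T_pA$ has finite coinvariants under every open subgroup of the Galois group. It follows that $\chi^N=1$ for some $N\geq1$.

Thus $\alpha^N\otimes\widehat{\cO}$ is trivial on the pro-\'etale site of $A_\Cp$. The pushforward of $\widehat{\cO}$ to the \'etale site is $\cO$ \cite[Proposition 3.23]{Sch13b}, so $\alpha^N$ is trivial.
\end{proof}

\subsection{Monodromy}

We need three results from $p$-adic Hodge theory. Here $V$ is any possibly disconnected manifold.
\begin{enumerate}
\item[(a)] The groups $\rH^q(V_\Cp,\Z/p^k)$ are finite. The map $\rH^q(V_\Cp,\Z/p^k)\otimes\cO_\Cp\to\rH^q(V_\Cp,\cO^+/p^k)$ is an almost isomorphism, so its kernel and cokernel are killed by $p$. The same holds in the limit over $k$. This follows by d\'evissage from \cite[Theorem 5.1]{Sch13a}.
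\item[(b)] The map $\rH^q(V_\Cp,\cO)\to\rH^q(V_\Cp,\widehat{\cO})$ is injective, because the Hodge--Tate spectral sequence degenerates \cite[Theorem 13.3]{BMS18}.
\item[(c)] If $f$ is a smooth and proper morphism of rigid spaces over $K$, then $\mathbf{R}^qf_*\Z/p^k$ is locally constant, and its stalks are the cohomology groups of the geometric fibres \cite[Theorem 10.5.1]{SW20}.
\end{enumerate}

\begin{proposition}\label{prop: torsion}
Let $C\subset A$ be a smooth projective curve such that $\pi_1(C_\Cp)\to\pi_1(A_\Cp)$ is surjective. Let $f\colon V\to C$ be a morphism from a possibly disconnected manifold, smooth over a point $u$, and set $F=f^{-1}(u)$. If the restriction map
\[ \rH^q(V,f^*\alpha)\longrightarrow\rH^q(F,\cO_F) \]
is non-zero for some $q$, then $\alpha$ is torsion.
\end{proposition}

\begin{proof}
Let $U\subset C$ be a Zariski open neighbourhood of $u$ over which $f$ is smooth. Finite \'etale covers of the analytic space $U$ are algebraic \cite{Lut93}. By (c), the arithmetic fundamental group $\pi_1(U)$ therefore acts on the finitely generated $\Z_p$-module $T=\rH^q(F_\Cp,\Z_p)$. We extend this action linearly to $T\otimes\Cp$.

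Choose a class with non-zero restriction. After multiplying it by a power of $p$, we may lift it to a class $\eta\in\rH^q(V_\Cp,\alpha^+)$ in \'etale cohomology. Apply (a) to a finite Galois cover of $V$ trivialising $\bL_k$, and use the Hochschild--Serre spectral sequence. This shows that
\[ \rH^q(V_\Cp,\bL_k)\longrightarrow\rH^q(V_\Cp,\alpha^+/p^k) \]
is an almost isomorphism. Hence $p\eta$ modulo $p^k$ is the image of a class $\xi_k$.

Trivialise the $\bL_k$ compatibly at $u$. The class $\xi_k|_F$ is the value at $u$ of a section of $\mathbf{R}^qf_*\Z/p^k\otimes\bL_k$ over $U_\Cp$. It is therefore fixed by $\chi(\gamma)\gamma$ for every $\gamma\in\pi_1(U_\Cp)$.

By (a) again, the class of $p\eta|_F$ in $\rH^q(F_\Cp,\widehat{\cO}^+)$ is the image of some $v\in T\otimes\cO_\Cp$. By (b), $v$ is not torsion. The classes $pv$ and $p\xi_k|_F$ agree in $\rH^q(F_\Cp,\Z/p^k)\otimes\cO_\Cp$, and this group contains $T\otimes\cO_\Cp/p^k$. Consequently
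\[ p\bigl(\chi(\gamma)\gamma v-v\bigr)\in p^k\,T\otimes\cO_\Cp\quad\text{for all }k. \]
So $v$ is an eigenvector of $\pi_1(U_\Cp)$ in $T\otimes\Cp$, with character $\chi^{-1}$.

Only finitely many characters of $\pi_1(U_\Cp)$ have an eigenvector in $T\otimes\Cp$, and $\pi_1(U)$ permutes them by conjugation. Hence $\chi|_{\pi_1(U_\Cp)}$ is fixed by an open subgroup of the Galois group. Since $\pi_1(U_\Cp)$ surjects onto $\pi_1(A_\Cp)$, Lemma \ref{lemma: character} applies.
\end{proof}

\section{Morphisms to abelian varieties}\label{sec: abelian}

\subsection{Generic vanishing}

For a coherent sheaf $\sG$ on an abelian variety $A$, consider the closed subset
\[ V^0(\sG)=\{\beta\in A^\vee\mid\rH^0(A,\sG\otimes\beta)\neq0\}. \]
A vector bundle is \emph{homogeneous} if it is an iterated extension of members of $A^\vee$. The Fourier--Mukai transform identifies homogeneous bundles with sheaves of finite length on $A^\vee$ \cite{Muk81}. Thus if $\sG\subset\sG'$ are homogeneous, then so is $\sG'/\sG$, and $V^0(\sG'/\sG)\subset V^0(\sG')$. Moreover, if $\sG$ is homogeneous and $\beta\in V^0(\sG)$, then $\sG\otimes\beta$ surjects onto $\cO_A$.

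Fix a very ample bundle $H$ on $A^\vee$, and let $\phi_b\colon A^\vee\to A$ be the isogeny defined by $H^b$. Suppose that $\phi_b^*\sG\otimes H^b$ has no higher cohomology for all large $b$. Hacon's theorem \cite{Hac04,PP11} then says that $\sG$ is a \emph{GV-sheaf}: the Fourier--Mukai transform of its derived dual is concentrated in a single degree. The support of this transform is $V^0(\sG)$, up to sign. Hence a GV-sheaf is zero if $V^0$ is empty, and homogeneous if $V^0$ is finite.

\begin{lemma}\label{lemma: gv}
Let $f\colon X\to A$ be a morphism from a manifold. Then $f_*\omega_X^m$ is a GV-sheaf for all $m\geq1$. So is $f_*(\omega_X\otimes L)$, for $L$ as in Theorem \ref{theo: injectivity}.
\end{lemma}

\begin{proof}
These pushforwards commute with the finite \'etale base change $\phi_b$. Apply Corollary \ref{cor: generation} and Theorem \ref{theo: kollar} to $X\times_AA^\vee\to A^\vee$.
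\end{proof}

\subsection{Kodaira dimension zero}

We say that $f\colon X\to A$ \emph{generates} $A$ if its image lies in no translate of a proper abelian subvariety. In this case $f^*\colon A^\vee\to\Pic(X)$ has finite kernel. Indeed, let $X\to S\to A$ be the Stein factorisation. Then $\Pic(S)\to\Pic(X)$ is injective, and the Albanese variety of a resolution of $S$ surjects onto $A$.

\begin{proposition}\label{prop: zero}
Let $A$ have good reduction, and let $f\colon X\to A$ generate $A$. Suppose that $\kappa(\omega_X\otimes\beta)\leq0$ for all $\beta\in A^\vee$, and that $\kappa(\omega_X\otimes\alpha)=0$ for some $\alpha\in A^\vee$. Then every such $\alpha$ is torsion, $f$ is surjective, and the sheaves $\sF_m=f_*\omega_X^m$ have bounded rank.
\end{proposition}

\begin{proof}
We may assume that $r=\dim A$ is positive. Since $A^\vee$ is divisible, the hypothesis gives $h^0(\omega_X^m\otimes\beta)\leq1$ for all $m\geq1$ and all $\beta$.

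\medskip\noindent\emph{Step 1: every $\sF_m$ is homogeneous.} For $\beta\in V^0(\sF_m)$, let $D_\beta$ be the unique divisor in $|\omega_X^m\otimes\beta|$. Suppose that $V^0(\sF_m)$ contains a curve $\Gamma$. Then the sum map $\Gamma^{r+1}\to A^\vee$ has an infinite fibre. As $(\beta_0,\ldots,\beta_r)$ runs through this fibre, the divisor $\sum D_{\beta_i}$ stays in one linear system, and is therefore constant. A divisor has only finitely many effective subdivisors, so infinitely many $\beta$ have the same pullback to $X$. This is impossible.

Thus $V^0(\sF_m)$ is finite, and $\sF_m$ is homogeneous by Lemma \ref{lemma: gv}. Some $\sF_m$ is non-zero, so $f$ is surjective.

\medskip\noindent\emph{Step 2: $\alpha$ is torsion.} Let $s$ be a non-zero section of $(\omega_X\otimes\alpha)^m$, with divisor $D$. Extract an $m$th root of $s$, and resolve a component of the resulting cover. This gives $\pi\colon X'\to X$, which we may take to be \'etale outside $D$. The root is a section of $\pi^*\omega_X\otimes\alpha\subset\omega_{X'}\otimes\alpha$. The ramification divisor is at most $j\pi^*D$ for some $j$, so
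\[ \omega_{X'}\otimes\beta\subset\pi^*\bigl(\omega_X^{1+jm}\otimes\alpha^{jm}\otimes\beta\bigr). \]
By Lemma \ref{lemma: easy}(1), $X'$ again satisfies the hypotheses of the proposition. For this step we may therefore assume that $\alpha\in V^0(\sF_1)$. By Step 1, there is then a surjection $f_*\omega_X\otimes\alpha\to\cO_A$.

Let $C\subset A$ be an intersection of $r-1$ general very ample divisors, and set $V=f^{-1}(C)$. By \eqref{eqn: cut} we have $f_*\omega_V\cong f_*\omega_X|_C\otimes\omega_C$. Hence $\sE=f_*\omega_V\otimes\alpha$ surjects onto $\omega_C$. Let $u\in C$ be general, with fibre $F$. The surjection does not vanish at $u$, so by duality on $C$ the map $\rH^1(C,\sE)\to\rH^1(C,\sE(u))$ is not injective. The functor $\rH^1(C,f_*(-))$ embeds in $\rH^1(V,-)$, and so
\[ \rH^1(V,\omega_V\otimes\alpha)\longrightarrow\rH^1(V,\omega_V\otimes\alpha(F)) \]
is not injective either. By duality on $V$, with $q=\dim V-1$, the map
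\[ \rH^q(V,\alpha^{-1}(-F))\longrightarrow\rH^q(V,\alpha^{-1}) \]
is not surjective. In other words, $\rH^q(V,\alpha^{-1})\to\rH^q(F,\cO_F)$ is non-zero. By the Lefschetz theorem, $\pi_1(C_\Cp)$ surjects onto $\pi_1(A_\Cp)$. Proposition \ref{prop: torsion} now shows that $\alpha^{-1}$ is torsion.

\medskip\noindent\emph{Step 3: the ranks are bounded.} By Step 2, we have $\kappa(X)=0$. Choose $D\in|\omega_X^m|$; after a modification, its support has simple normal crossings. Put
\[ E=\lfloor D/m\rfloor+D_{\rm red},\qquad L=\omega_X^{-1}(E),\qquad\Delta=E-D/m. \]
Then $L^m\cong\cO_X(m\Delta)$, and $\Delta$ has a coefficient in $(0,1]$ on every component of $D$. Fix $j\geq2$, so that $E\leq jD$. The sheaf $\sG=f_*\cO_X(E)$ is contained in $\sF_{jm}=f_*\cO_X(jD)$, so $V^0(\sG)$ is finite. By Lemma \ref{lemma: gv}, $\sG$ is homogeneous, and hence so is $\sQ=\sF_{jm}/\sG$. We claim that $\sQ=0$.

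If not, choose $\beta\in V^0(\sQ)\subset V^0(\sF_{jm})$. Step 2, applied to a $jm$th root of $\beta$, shows that $\beta$ has finite order, say $e$. Let $D_\beta\in|\omega_X^{jm}\otimes\beta|$. The divisors $eD_\beta$ and $ejD$ lie in the same pluricanonical system, so they are equal. Hence $f^*\beta\cong\cO_X$. Now consider the maps
\[ \rH^i(A,\sG\otimes\beta)\longrightarrow\rH^i(A,\sF_{jm}\otimes\beta). \]
For $i=0$ this is an inclusion of one-dimensional spaces. For $i=1$ it is a restriction of $\rH^1(X,\cO_X(E))\to\rH^1(X,\cO_X(jD))$, and so is injective by Theorem \ref{theo: injectivity}. It follows that $\rH^0(A,\sQ\otimes\beta)=0$, a contradiction.

Thus $\sF_{jm}=\sG$ for all $j\geq2$. Every component of a very general fibre of $f$ therefore has all plurigenera at most one, and the rank of every $\sF_i$ is at most the number of these components.
\end{proof}

\subsection{The general case}

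For complex projective varieties, part (1) of the next result is due to Campana and Peternell \cite{CP11}.

\begin{theorem}\label{theo: abelian}
Let $f\colon X\to A$ be a morphism from a manifold to an abelian variety with potentially good reduction.
\begin{enumerate}
\item We have $\kappa(\omega_X\otimes\alpha)\leq\kappa(X)$ for every $\alpha\in A^\vee$.
\item If $f$ is a fibration with very general fibre $F$, then $\kappa(F)\leq\kappa(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $\dim X$. Choose $\alpha$ such that $L=\omega_X\otimes\alpha$ has the largest possible Iitaka dimension $k$. If $k=-\infty$, then every $f_*\omega_X^m$ vanishes by Lemma \ref{lemma: gv}, and there is nothing to prove. Otherwise we may modify $X$, and choose $g\colon X\to Z$ and $g^*H\subset L^a$ as in Lemma \ref{lemma: iitaka}. Let $G$ be a very general fibre of $g$, so that $\kappa(\omega_G\otimes\alpha)=0$.

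We claim that $\kappa(\omega_G\otimes\beta)\leq0$ for all $\beta\in A^\vee$. If $k=0$, then $G=X$ and this is clear. If $k>0$, then by the inductive hypothesis it is enough to show that $\kappa(G)\leq0$. If this failed, some $g_*\omega_X^m$ would have rank at least two, and Lemma \ref{lemma: iitaka}(1) would give $\kappa(\omega_X^m\otimes L^b)>k$. But $\omega_X^m\otimes L^b$ is a power of $\omega_X\otimes\alpha'$ for some $\alpha'\in A^\vee$. This contradicts the choice of $\alpha$, and proves the claim.

Let $A'$ be the smallest abelian subvariety of $A$ such that $f(G)$ lies in a translate of $A'$. It has potentially good reduction, and Proposition \ref{prop: zero} applies to $G\to A'$. Hence some power $\alpha^e$ is trivial on $A'$, and so comes from $(A/A')^\vee$.

The image of $X$ in $Z\times A/A'$ is irreducible. Its fibres over $Z$ are connected, and one of them is a point. It is thus the graph of a rational map $Z\dashrightarrow A/A'$, which is a morphism since $Z$ is smooth. It follows that $f^*\alpha^e\cong g^*\delta$ for some $\delta\in\Pic^0(Z)$. Therefore
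\[ \omega_X^{ae}\cong L^{ae}\otimes g^*\delta^{-a}\supset g^*(H^e\otimes\delta^{-a}). \]
The bundle $H^e\otimes\delta^{-a}$ is ample, so $\kappa(X)\geq k$. This proves (1).

For (2), let $W$ be the image of $(f,g)\colon X\to A\times Z$. The rank of $(f,g)_*\omega_X^m$ on $W$ can be computed at a very general point of a very general fibre of $W\to Z$. By Proposition \ref{prop: zero}, applied to $G$, it is bounded independently of $m$. It can equally be computed at a very general point of a very general fibre of $W\to A$. Hence the pushforwards of $\omega_F^m$ along $F\to g(F)$ have bounded rank. Lemma \ref{lemma: easy}(2) gives $\kappa(F)\leq\dim Z=k\leq\kappa(X)$.
\end{proof}

\subsection{Bases of maximal Albanese dimension}

Let $Y$ be a smooth projective variety of maximal Albanese dimension. As recalled in the introduction, a finite \'etale cover $\widetilde{Y}$ is birational to $B\times W$, where $W$ is smooth, projective and of general type, of dimension $\kappa(Y)$. In this decomposition, $B$ is isogenous to its image in $\Alb(Y)$ \cite[Theorem 13]{Kaw81}.

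\begin{corollary}\label{cor: positive}
If $B$ has potentially good reduction, then $(*)$ holds for every fibration $f\colon X\to Y$.
\end{corollary}

\begin{proof}
A modification $\widetilde{X}$ of $X\times_Y\widetilde{Y}$ is fibred over $B\times W$, and $\kappa(\widetilde{X})=\kappa(X)$ by Lemma \ref{lemma: easy}(1). For very general $w\in W$, Theorem \ref{theo: abelian} applies to $\widetilde{X}_w\to B$ and gives $\kappa(\widetilde{X}_w)\geq\kappa(F)$. Theorem \ref{theo: general type} gives $\kappa(\widetilde{X})\geq\kappa(\widetilde{X}_w)+\dim W$.
\end{proof}

\begin{corollary}\label{cor: good}
If $X$ is the generic fibre of a smooth and proper formal scheme over $\cO_K$, then $(*)$ holds for every fibration $f\colon X\to Y$.
\end{corollary}

\begin{proof}
For $\ell\neq p$, the Galois representation $\rH^1(X_\Cp,\Q_\ell)$ is the cohomology of the special fibre, and is therefore unramified. Since $f$ has connected fibres, it contains $\rH^1(Y_\Cp,\Q_\ell)$. By the N\'eron--Ogg--Shafarevich criterion $\Alb(Y)$ has good reduction, so Corollary \ref{cor: positive} applies.
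\end{proof}

\section{Counter-examples}\label{sec: counter}

It remains to show that the hypothesis on $B$ is necessary.

\subsection{The fibre}

An automorphism of a projective variety in characteristic zero acts on top-degree forms with finite order. This is no longer true for formal schemes.

\begin{lemma}\label{lemma: surface}
There exist a two-dimensional manifold $S$, a nowhere vanishing $2$-form $\theta$ on $S$, and an automorphism $\epsilon$ of $S$, such that $\epsilon^*\theta=c\theta$ with $c\in\cO_K^\times$ not a root of unity.
\end{lemma}

\begin{proof}
Let $R$ be the ring of integers of a real quadratic field in which $p$ is inert. Let $E_0$ be a supersingular elliptic curve over a finite field $k$, and set $G_0=E_0[p^\infty]$. We take $k$ large enough that $\mathrm{End}(G_0)$ is the maximal order in the quaternion division algebra $D$ over $\Q_p$. Choose an embedding $R\otimes\Z_p\to\mathrm{End}(G_0)$. By Lubin--Tate theory, $G_0$ lifts together with this action to a $p$-divisible group $G$ over $W(k)$ \cite{Gro86}. The ring $R$ acts on the Lie algebra of $G$ through an embedding $\iota\colon R\to W(k)$.

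There are two actions of $R$ on $G_0^2$. The first comes from an embedding $R\subset\mathrm{M}_2(\Z)\subset\mathrm{End}(E_0^2)$, and the second is the diagonal action. Since $R\otimes\Q_p$ is a field, they are conjugate in $\mathrm{M}_2(D)$ by the Skolem--Noether theorem. Clearing denominators, we obtain an isogeny $\psi\colon G_0^2\to G_0^2$ carrying the first action to the second. The abelian surface $E_0^2/\ker\psi$ then has an action of $R$, and its $p$-divisible group is $G_0^2$ with the diagonal action.

By the Serre--Tate theorem \cite{Kat81}, the lift $G^2$ determines a formal abelian scheme over $W(k)$ with an action of $R$. Let $S$ be its generic fibre, $\theta$ a non-zero invariant $2$-form, and $\epsilon\in R^\times$ a unit of infinite order. Since $R$ acts on the Lie algebra by scalars, we have $c=\iota(\epsilon)^2$.
\end{proof}

\subsection{The fibration}

\begin{theorem}\label{theo: negative}
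Let $Y$ be a smooth projective variety of maximal Albanese dimension, whose abelian factor $B$ does not have potentially good reduction. Then there is a smooth fibration $f\colon X\to Y$, with all fibres isomorphic to $S$, such that $\kappa(X)=-\infty$.
\end{theorem}

\begin{proof}
By Poincar\'e reducibility, there is a quotient $A$ of $\Alb(Y)$ such that $B\to A$ is an isogeny. After enlarging $K$, Raynaud's uniformisation theorem \cite{BL91} gives $A=E/\Lambda$. Here $E$ is an extension of an abelian variety with good reduction by a split torus, and $\Lambda$ is a lattice. The lattice is non-zero, because $A$ does not have good reduction. Choose a surjection $\rho\colon\Lambda\to\Z$, and set
\[ X'=(E\times S)/\Lambda,\qquad\gamma\cdot(x,s)=\bigl(x+\gamma,\epsilon^{\rho(\gamma)}s\bigr). \]
The covering $E\to A$ splits locally in the analytic topology. Hence $X'\to A$ is locally a product with $S$, and so is smooth and proper.

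The bundle $\omega_{X'/A}$ is the pullback of a line bundle $\lambda$ on $A$. Sections of $\lambda^m$ correspond, via $\varphi\mapsto\varphi\theta^m$, to functions $\varphi$ on $E$ such that
\[ \varphi(x+\gamma)=c^{-m\rho(\gamma)}\varphi(x)\quad\text{for all }\gamma\in\Lambda. \]
Since $|c|=1$ and $A$ is quasi-compact, any such function is bounded. It is therefore constant on the cosets of the torus, and hence constant, since the quotient by the torus is proper. As $c^m\neq1$, it is zero. Thus $\kappa(\lambda)=-\infty$.

Now put $X=X'\times_AY$, so that $f_*\omega_X^m=(\omega_Y\otimes\lambda)^m$. A non-zero section of this bundle would give a non-zero section of $(\omega_{B\times W}\otimes\lambda)^m$, and so of $\lambda^m$ on $B\times\{w\}$ for general $w$. Since $B\times\{w\}\to A$ is finite and surjective, this contradicts Lemma \ref{lemma: easy}(1).
\end{proof}

\begin{remark}
The smallest example is a threefold fibred over a Tate curve. There $\lambda$ has degree zero and infinite order, and $\omega_X\otimes\lambda^{-1}$ is trivial. So part (1) of Theorem \ref{theo: abelian} also fails without the hypothesis of potentially good reduction.
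\end{remark}

\end{document}
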